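# Exact couples for arbitrary towers of fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandis obtained the homotopy spectral sequence of a tower of fibrations from an exact couple in a homological category when the spaces are path connected, and from a weaker 'quasi-exact' couple in general. We construct a pointed homological category in which *every* tower has a natural exact couple. This couple gives back all pages of the Bousfield–Kan spectral sequence, including the orbit sets of the fringe, and detects levelwise weak equivalences. We also prove that no Puppe-exact category can serve the same purpose.

## 0. Introduction

The homotopy spectral sequence of a tower of fibrations (Bousfield and Kan [BK], IX.4) has a *fringe*: its terms of total degree zero are pointed sets, and their computation involves orbits of group actions. We show that the whole spectral sequence, fringe included, comes from an exact couple in a homological category, in the sense of Grandis [G1, G2].

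The closest earlier results are those of [G1]:

- a tower of *path-connected* spaces has an exact couple in the category **Ngp** of normalised groups ([G1], 4.2);

- an arbitrary tower has a *quasi-exact* couple in the category **Nac** of normalised actions ([G1], 6.2). Its sequences stop at $\pi_0$, and the maps $\pi_0X_s\to\pi_0X_{s-1}$ need not be exact morphisms.

The second couple has a further weakness. Its differentials only identify points within the orbit of the base point. Its pages can therefore differ from those of Bousfield and Kan, and can fail to compute $\pi_0$ of a tower with two stages (4.6).

We construct a pointed homological category **Nga**, of *normalised groupoid actions*, which contains **Ngp** and **Nac** as full subcategories. All homomorphisms of groups *and all maps of pointed sets* are exact morphisms of **Nga**. The main theorem (4.5) and its complements say that:

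- every tower of fibrations of pointed spaces has a natural exact couple in **Nga**, indexed on $\mathbb Z\times\mathbb Z$;

- the underlying pointed sets of its pages are the Bousfield–Kan terms, in every degree $n\geq0$;

- under the Mittag-Leffler condition, its limit page is the graded object of the abutment, also in degree zero (5.1);

- a map of towers is a levelwise weak equivalence if and only if it is invertible on the first page (5.2).

The couple involves base points in all path components. Some such enlargement of the classical data is necessary (4.6).

Two stronger statements suggest themselves, and we settle both. First, one can ask that *all* morphisms of the couple be exact, which is more than the definition requires. This can be achieved for every tower (5.3), but in **Nga** it is incompatible with naturality for all maps of towers (5.4). Second, one can ask for a Puppe-exact category, where every morphism is exact. This is impossible, whatever data are added to the homotopy groups (6.3). The reason is that every functor from groups to a Puppe-exact category which preserves exact sequences is zero.

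Several ingredients have a history. The exact sequences of fibrations of groupoids are due to Brown [Br]. Base points which only lift part of the way up a tower were used by Bousfield [Bo] and Muro [Mu]. Kernels of maps of equivalence relations and of groupoids are treated by Mantovani and Messora [MM], and our identification of constant maps follows the idea of the stable category of Facchini and Finocchiaro [FF]. Among other approaches, Déglise and Pawar [DP] extend the Bousfield–Kan formalism to $\infty$-categories, keeping the actions as additional structure; Afsa [Af] studies exact couples in semi-abelian categories; Fritz [Fr] obtains homological categories from arrow categories. Other non-existence theorems for functors on groups can be found in [DI].

*Outline.* Section 1 recalls the setting. Section 2 constructs **Nga**, and Section 3 embeds groups, pointed sets and group actions in it. The main theorem is proved in Section 4 and completed in Section 5. Section 6 deals with Puppe-exact categories.

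Groups are written multiplicatively and act on the right. Paths and arrows of groupoids are composed from left to right, mappings in the usual order. Fibration means Serre fibration.

## 1. Homological categories and exact couples

The material of 1.1–1.3 comes from [G1], Sections 1 and 3. Only the pointed case will be needed.

**1.1. Homological categories.** Consider a category with a zero object, kernels and cokernels. Kernels are called *normal monos* and cokernels *normal epis*. The normal subobjects of an object $A$ are assumed to form a set $\operatorname{Nsb}A$.

A morphism $f$ has a normal image $\operatorname{Nim}f=\operatorname{Ker}\operatorname{cok}f$ and a normal coimage $\operatorname{Ncm}f=\operatorname{Cok}\ker f$. It is *exact* if the induced morphism $\operatorname{Ncm}f\to\operatorname{Nim}f$ is invertible; equivalently, if $f$ is a normal epi followed by a normal mono. A sequence $(f,g)$ is *exact* if $\operatorname{Nim}f=\operatorname{Ker}g$.

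The category is *homological* if:

(ex2) normal monos are closed under composition, and so are normal epis;

(ex3) for $N\leq M$ in $\operatorname{Nsb}A$, the composite $M\to A\to A/N$ is exact.

The normal image of this composite is the *subquotient* $M/N$. The category is *Puppe-exact* if all its morphisms are exact; it is then homological.

**1.2. Modularity.** Each $\operatorname{Nsb}A$ is a lattice with $0$ and $1$. A morphism $f$ gives, functorially, adjoint direct and inverse images $f_*\dashv f^*$. It is *left modular on* $x$, or *right modular on* $y$, if respectively

$$f^*f_*x=x\vee f^*0,\qquad f_*f^*y=y\wedge f_*1.\tag{1}$$

In a homological category an exact morphism $f$ satisfies (1) for all $x,y$. By (ex3), it then induces isomorphisms

$$f^*y/\operatorname{Ker}f\;\cong\;y\wedge\operatorname{Nim}f.\tag{2}$$

In a Puppe-exact category all the lattices $\operatorname{Nsb}A$ are modular.

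**1.3. Exact couples.** An *exact couple* in a homological category consists of sequences

$$\cdots\to E_{n,s}\xrightarrow{\partial}D_{n,s}\xrightarrow{u}D_{n,s-1}\xrightarrow{v}E_{n-1,s}\xrightarrow{\partial}D_{n-1,s}\to\cdots\qquad(n,s\in\mathbb Z)\tag{1}$$

such that, for all $r\geq1$:

(a) the sequences (1) are exact;

(b) the composites $u^r$ are exact morphisms;

(c) $v$ is left modular on $\operatorname{Ker}u^r$;

(d) $\partial$ is right modular on $\operatorname{Nim}u^r$.

This is [G1], 3.5, whose $D_{np}$ and $E_{np}$ are our $D_{n,-p-1}$ and $E_{n-1,-p}$. By [G1], 3.3–3.6, there is a spectral sequence with $E^r=Z^r/B^r$, where

$$Z^r_{n,s}=\partial^*\operatorname{Nim}(D_{n,s+r-1}\to D_{n,s}),\qquad B^r_{n,s}=v_*\operatorname{Ker}(D_{n+1,s-1}\to D_{n+1,s-r}).\tag{2}$$

The differential $d^r\colon E^r_{n,s}\to E^r_{n-1,s+r}$ is the composite of the morphism induced by $\partial$, the inverse of $\operatorname{Ncm}u^{r-1}\to\operatorname{Nim}u^{r-1}$, and the morphism induced by $v$. Its homology is $E^{r+1}$.

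**1.4. The Bousfield–Kan terms.** A *tower* $X$ is a sequence of fibrations of pointed spaces $f_s\colon X_s\to X_{s-1}$, with $X_s=\{*\}$ for $s<0$. Let $F_s$ be the fibre of $f_s$ over the base point. For $n,s\geq0$, the term $E_r^{s,s+n}$ of [BK], IX.4, is

$$\frac{\{x\in\pi_nF_s\mid\text{the image of }x\text{ in }\pi_nX_s\text{ comes from }\pi_nX_{s+r-1}\}}{\text{action of }\operatorname{Ker}(\pi_{n+1}X_{s-1}\to\pi_{n+1}X_{s-r})}.\tag{1}$$

For $n\geq1$ this is a quotient group, and for $n=0$ a set of orbits. The differential is defined for $n\geq1$: it lifts the image of $x$ to $\pi_nX_{s+r-1}$ and applies the boundary map.

## 2. Normalised actions of groupoids

We define the category **Nga**, prove that it is homological and determine its exact morphisms. The kernel of a morphism will record all its fibres.

**2.1. Actions.** An *action* $X$ consists of a small groupoid $\Gamma$, a functor from $\Gamma$ to non-empty sets, a base object $o$ and a base point $*\in X_o$. The set $X_i$ associated to an object $i$ is called a *stalk*; it is *trivial* if it has one element. An arrow $\gamma\colon i\to j$ acts by a bijection $\hat\gamma\colon X_i\to X_j$, also written $x\mapsto x\gamma$. The base point need not be fixed.

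Two mappings $h\colon S\to X_i$ and $h'\colon S\to X_j$, defined on the same non-empty set, are *similar*, written $h\approx h'$, if

$$h\text{ and }h'\text{ are both constant,}\quad\text{or}\quad h'=\hat\gamma h\ \text{ for some }\gamma\colon i\to j.\tag{1}$$

This is an equivalence relation, stable under precomposition. Similar mappings identify the same pairs of elements of $S$.

**2.2. The category.** Let $Y$ be an action of a groupoid $\Delta$. A *map* $f\colon X\to Y$ assigns to each object $i$ of $\Gamma$ an object $fi$ of $\Delta$ and a mapping $f_i\colon X_i\to Y_{fi}$, so that $fo=o$, $f_o(*)=*$ and

$$f_j\hat\gamma\approx f_i\qquad\text{for every }\gamma\colon i\to j.\tag{1}$$

For $h\colon S\to X_i$ we write $fh=f_ih$. Condition (1) says precisely that $h\approx h'$ implies $fh\approx fh'$. Hence maps compose.

Two maps $f,g\colon X\to Y$ are *equivalent* if

$$f_o=g_o,\qquad f_i\approx g_i\ \text{ for all }i.\tag{2}$$

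This relation is compatible with composition on both sides. The category **Nga** consists of actions and equivalence classes of maps.

The action of the trivial group on a point is a zero object. A morphism is zero if and only if all its components $f_i$ are constant.

**2.3. Congruences.** A *congruence* $R$ on $X$ is a family of equivalence relations $R_i$ on the stalks, preserved by all $\hat\gamma$. Congruences form a complete lattice. Each determines two morphisms

$$X|R\xrightarrow{\,m_R\,}X\xrightarrow{\,p_R\,}X/R.\tag{1}$$

The action $X/R$ has groupoid $\Gamma$ and stalks $X_i/R_i$, and $p_R$ is the projection.

The groupoid of $X|R$ has for objects the pairs $(i,A)$, where $A$ is a class of $R_i$, and for arrows the $\gamma\colon(i,A)\to(j,A\gamma)$. The stalk at $(i,A)$ is $A$, the base stalk is the class of $*$, and $m_R$ consists of the inclusions.

For a map $f\colon X\to Y$, let $K(f)$ be the congruence on $X$ defined by $f_ix=f_ix'$. Let $I(f)$ be the least congruence on $Y$ for which each $f_i(X_i)$ lies in one class. Both depend only on the equivalence class of $f$.

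**2.4. Theorem.** The category **Nga** is homological, with $\ker f=m_{K(f)}$ and $\operatorname{cok}f=p_{I(f)}$. The lattice $\operatorname{Nsb}X$ is the lattice of congruences of $X$.

**Proof.** A mapping into a stalk of $X|R$ is the same as a mapping into a stalk of $X$ whose image lies in one class of $R$. Two such mappings are similar in $X|R$ if and only if they are similar in $X$, because arrows carry classes onto classes. Therefore a morphism $g$ into $X$ factorises through $m_R$ if and only if $I(g)\leq R$, and then uniquely.

Mappings defined on the sets $X_i/R_i$ correspond to mappings on the $X_i$ which are constant on classes. Precomposition with a surjection preserves and reflects similarity. Therefore a morphism $g$ out of $X$ factorises through $p_R$ if and only if $R\leq K(g)$, and then uniquely.

A composite $gf$ is zero if and only if $I(f)\leq K(g)$. This gives the kernels and cokernels. Since $K(p_R)=R=I(m_R)$, it also gives the description of $\operatorname{Nsb}X$.

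The congruences of $X|R$ correspond to the congruences $S\leq R$ of $X$, and $(X|R)|S\cong X|S$ over $X$. The congruences of $X/S$ are the $R/S$ with $R\geq S$, and $(X/S)/(R/S)\cong X/R$ under $X$. This proves (ex2). Finally, for $S\leq R$, the morphism $p_Sm_R$ factorises as a normal epi followed by a normal mono:

$$X|R\longrightarrow(X|R)/S\;\cong\;(X/S)|(R/S)\longrightarrow X/S.\tag{1}$$

This proves (ex3). □

From now on we write $\operatorname{Ker}f=K(f)$ and $\operatorname{Nim}f=I(f)$. The inverse image $f^*S$ is the stalkwise inverse image of $S$. The direct image $f_*R$ is the congruence generated by the pairs $(f_ix,f_ix')$ with $x\,R_i\,x'$.

**2.5. Lemma** (Isomorphisms). A map $f\colon X\to Y$ is invertible in **Nga** if and only if:

(a) $f_i$ is bijective for $i=o$ and whenever $X_i$ is non-trivial;

(b) if $X_i,X_j$ are non-trivial, then for every $\delta\colon fi\to fj$ there is $\gamma\colon i\to j$ with $f_j\hat\gamma=\hat\delta f_i$;

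(c) if $Y_k$ is non-trivial, there is an arrow $k\to fi$ with $X_i$ non-trivial.

**Proof.** Assume (a)–(c). All $f_i$ are injective, so that (b) implies that $f$ reflects similarity.

Put $g_o=f_o^{-1}$. For $k\neq o$, let $g_k$ be constant at the base point if $Y_k$ is trivial. Otherwise choose $\delta\colon k\to fi$ as in (c), and put $g_k=f_i^{-1}\hat\delta$. In all cases $fg_k\approx1$. Since $f$ reflects similarity, $g$ preserves it, and is a map. From $fgf_i\approx f_i$ we get $gf_i\approx1$. Thus $g$ is inverse to $f$.

Conversely, let $g$ be an inverse. Then $f_o$ is bijective. If $X_i$ is non-trivial, $g_{fi}f_i\approx1$ is the action of an arrow, hence bijective. Thus $f_i$ is injective, $Y_{fi}$ is non-trivial and $g_{fi}$ is surjective. The same argument applied to $g$ shows that $g_{fi}$ is injective, and (a) follows.

For (b), the mapping $h=f_j^{-1}\hat\delta f_i$ satisfies $fh\approx f_i$. Applying $g$ gives $h\approx1$, so that $h=\hat\gamma$ for some $\gamma$. Condition (c) follows from $fg_k\approx1$. □

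**2.6. Lemma** (Exact morphisms). A map $f\colon X\to Y$ is exact in **Nga** if and only if:

(a) $f_i(X_i)$ is a whole class of $\operatorname{Nim}f$, for $i=o$ and whenever $f_i$ is non-constant;

(b) if $f_i,f_j$ are non-constant and $\delta\colon fi\to fj$ carries $f_i(X_i)$ onto $f_j(X_j)$, there is $\gamma\colon i\to j$ with $f_j\hat\gamma=\hat\delta f_i$.

In this case every class of $\operatorname{Nim}f$ with more than one element is a translate $f_i(X_i)\delta$.

**Proof.** These are conditions 2.5(a), (b) for the morphism $X/K(f)\to Y|I(f)$. In each stalk, $I(f)$ is the least equivalence relation for which every translate $f_i(X_i)\delta$ lies in one class. Under (a), each translate is a singleton or a whole class. This gives the last assertion, which is condition 2.5(c). □

## 3. Groups, pointed sets and group actions

The categories used in [G1] sit inside **Nga**. We also introduce the objects which will carry homotopy groups at many base points.

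**3.1. The base stalk.** An action $(X,S)$ of a group on a pointed set is an object of **Nga** with one stalk. A morphism $(X,S)\to(Y,T)$ in **Nga** is just a pointed mapping $f$ such that

$$\text{for every }s\in S\text{ there is }t\in T\text{ with }f(xs)=f(x)t\text{ for all }x\in X.\tag{1}$$

Every object $X$ of **Nga** has, functorially, a *base action* $(X_o,\Gamma(o,o))$. In particular there is an *underlying pointed set* functor

$$U\colon\mathbf{Nga}\to\mathbf{Set}_\bullet,\qquad UX=X_o.\tag{2}$$

It preserves kernels and takes normal epis to surjections. By 2.4.1, its value on a subquotient $R/S$ is the $R$-class of the base point, modulo $S$.

**3.2. Proposition.** The category **Nac** is the full subcategory of **Nga** formed by the actions of groups. The category **Ngp** is equivalent to the full subcategory of transitive actions of groups, and its embedding preserves kernels and cokernels.

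Here $\mathbf{Nac}=\Sigma^{-1}\mathbf{Act}$, as defined in [G1], 6.2. A morphism of **Act** is a pointed mapping together with a compatible homomorphism. The class $\Sigma$ consists of the morphisms $(1,p)\colon(X,S')\to(X,S)$ with $p$ surjective. Up to equivalence, **Ngp** is the corresponding category of fractions of transitive actions ([G1], 4.1, 5.6). We do not use the concrete model of **Nac** proposed in [G1], 6.3–6.4.

**Proof.** The obvious functor $Q$ from **Act** to the category described by 3.1.1 is the identity on objects and inverts $\Sigma$.

Call *presentation* of $f\colon(X,S)\to(Y,T)$ a pair of morphisms of **Act**,

$$(X,S)\xleftarrow{\,a\,}(X,S')\xrightarrow{\,b\,}(Y,T),$$

with $a\in\Sigma$ and $f=Qb\,(Qa)^{-1}$. A canonical presentation $(a_0,b_0)$ is given by the two projections of the group

$$S_f=\{(s,t)\in S\times T\mid f(xs)=f(x)t\text{ for all }x\}.$$

For any presentation $(a,b)$ there is a morphism $c\colon(X,S')\to(X,S_f)$ with $a=a_0c$ and $b=b_0c$.

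Let a functor $G$ on **Act** invert $\Sigma$. Then $Gc$ is invertible, so that $G'f=Gb\,(Ga)^{-1}$ does not depend on the presentation. In particular $G'Q=G$.

Given presentations $(a,b)$ of $f$ and $(a',b')$ of a consecutive morphism $g$, a pullback of groups gives $a''\in\Sigma$ and $b''$ with $a'b''=ba''$. Then $(aa'',b'b'')$ presents $gf$, whence $G'(gf)=G'g\,G'f$. Thus $G'$ is the unique functor with $G'Q=G$.

The same argument applies to transitive actions. If $X$ is transitive, so is $X/R$, while $X|R$ is isomorphic by 2.5 to its base action, which is transitive. This proves the last assertion. □

**3.3. Pointed sets.** A pointed set is an action of the trivial group. By 3.1.1, this embeds $\mathbf{Set}_\bullet$ fully in **Nga**.

For a pointed mapping $f\colon X\to Y$, the classes of $\operatorname{Ker}f$ are all the non-empty fibres of $f$. The classes of $\operatorname{Nim}f$ are $f(X)$ and singletons, and $\operatorname{Cok}f=Y/f(X)$. By 2.6, *every pointed mapping is exact*.

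**3.4. Local systems of groups.** Let $\Pi$ be a groupoid with a base object $o$ which meets no arrow except its identity. Let $G\colon\Pi\to\mathbf{Gp}$ be a functor, with $\omega\colon a\to b$ acting as $x\mapsto x^\omega$.

We define an action $\langle G\rangle$ with stalks $G_a$ and base point $1\in G_o$. Its arrows $a\to b$ are the pairs $(\omega,h)$ with $\omega\colon a\to b$ and $h\in G_b$, and

$$x(\omega,h)=x^\omega h,\qquad(\omega,h)(\omega',h')=(\omega\omega',h^{\omega'}h').\tag{1}$$

An equivalence relation on $G_a$ which is invariant under right translations has the form $xy^{-1}\in H_a$, for a subgroup $H_a$. Hence the normal subobjects of $\langle G\rangle$ are the subfunctors $H\subset G$.

A natural transformation $f\colon G\to G'$ gives a morphism $\langle G\rangle\to\langle G'\rangle$. Its direct and inverse images are the usual images and preimages of subgroups. In particular, a sequence of local systems is exact in **Nga** if and only if it is exact at every $a$, in the usual sense.

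Moreover, *$f$ is an exact morphism*. Condition 2.6(a) is clear. If $(\omega,h')$ carries $f(G_a)$ onto $f(G_b)$, then $h'=f(h)$ for some $h$, and $(\omega,h)$ is the arrow required by 2.6(b).

When $\Pi$ is a point, we get a group acting on itself. This embeds **Gp** fully in **Nga**, since $x=1$ in 3.1.1 forces $t=f(s)$.

## 4. The exact couple of a tower

We now fix a tower $X$, with no assumption of connectedness or surjectivity.

**4.1. Transport.** For $b\in X_{s-1}$, write $F_s(b)=f_s^{-1}(b)$. Path lifting makes the fundamental groupoid of $X_{s-1}$ act on the sets $\pi_0F_s(b)$. We use the following standard facts.

(a) The stabiliser of $[x]\in\pi_0F_s(b)$ in $\pi_1(X_{s-1},b)$ is the image of $\pi_1(X_s,x)$.

(b) Two elements of $\pi_0F_s(b)$ have the same image in $\pi_0X_s$ if and only if they lie in the same orbit of $\pi_1(X_{s-1},b)$.

(c) The image of $\pi_0F_s(b)$ in $\pi_0X_s$ is the fibre of $\pi_0f_s$ over $[b]$.

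(d) The exact homotopy sequences of $f_s$ at the points of $X_s$, down to the term $\pi_1X_{s-1}$, form a sequence of local systems on $X_s$.

**4.2. Systems of base points.** A *system of base points* is a family of continuous maps $P_t\to X_t$, for $t\geq0$. We put

$$P=\{*\}\sqcup\coprod_{t\geq0}P_t,\tag{1}$$

and let $\Pi$ be the fundamental groupoid of $P$, with base object $*$.

A point $a\in P_t$ has *height* $t$, and has an image $a_s\in X_s$ for every $s\leq t$. The point $*$ has infinite height, and its images are the base points. We use the same notation $\omega_s$ for the images of a path.

The system is *ample* if, for every $s$, each path component of $X_s$ contains some $a_s$ with $a$ of height $\geq s$. The *canonical* system $P_t=X_t$ is always ample. If all $X_s$ are path connected, $P=\{*\}$ is also ample.

A point $a$ of height $t$ determines a pointed tower $X^a$. It is $X$ up to level $t$, pointed at the $a_s$, and continues with identities:

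$$X^a_s=X_{\min(s,t)}.\tag{2}$$

Its fibre $F^a_s$ is $F_s(a_{s-1})$ for $s\leq t$, and a point for $s>t$.

**4.3. The couple.** We define a couple $C(X)$ in **Nga**. For $n\geq1$, using 3.4 and 4.1(d), let

$$D_{n,s}=\langle a\mapsto\pi_nX^a_s\rangle,\qquad E_{n,s}=\langle a\mapsto\pi_nF^a_s\rangle.\tag{1}$$

Between these terms, $u,v,\partial$ come from the homotopy sequences of the towers $X^a$. In low degrees, let

$$E_{0,s}=\bigl(b\mapsto\pi_0F_s(b)\bigr),\qquad D_{0,s}=\pi_0X_s,\qquad E_{-1,s}=\pi_0X_{s-1}/\operatorname{Im}\pi_0f_s.\tag{2}$$

The first object is the action 4.1, restricted to the points $b$ with non-empty fibre; its base stalk is $\pi_0F_s$. The other two are pointed sets. All remaining terms are zero.

The morphism $\partial\colon E_{0,s}\to D_{0,s}$ is induced by the inclusions of the fibres. It is followed by $u=\pi_0f_s$ and by the projection $v\colon D_{0,s-1}\to E_{-1,s}$.

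It remains to define $v\colon D_{1,s-1}\to E_{0,s}$. If $a$ has height $<s$, let $v_a$ be constant at the base point. Otherwise let

$$v_a\colon\pi_1(X_{s-1},a_{s-1})\to\pi_0F_s(a_{s-1}),\qquad v_a(g)=[a_s]g.\tag{3}$$

For a path $\omega\colon a\to a'$ of height $\geq s$ we have $[a_s]\omega_{s-1}=[a'_s]$. Hence

$$v_{a'}\bigl(g(\omega,h)\bigr)=[a'_s]\,\omega_{s-1}^{-1}g\,\omega_{s-1}h=v_a(g)\,\omega_{s-1}h,\tag{4}$$

and $v$ is a map.

**4.4. Lemma.** Let the system of base points be ample and $r\geq0$. For $b\in X_{s-1}$, let $N_b$ be the kernel of the homomorphism induced on $\pi_1(X_{s-1},b)$ by $X_{s-1}\to X_{s-1-r}$. Then the classes of the congruence

$$v_*\operatorname{Ker}(u^r\colon D_{1,s-1}\to D_{1,s-1-r})\tag{1}$$

in the stalk $\pi_0F_s(b)$ are the orbits of $N_b$.

**Proof.** Conjugation by paths preserves the family $(N_b)$, so that its orbits form a congruence $O$.

Let $a$ have height $\geq s$ and $k\in N_{a_{s-1}}$. Then $v_a(kg)=v_a(g)\,g^{-1}kg$ lies in the $O$-class of $v_a(g)$. The other components of $v$ are constant. Hence (1) is contained in $O$.

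Conversely, take $[x]\in\pi_0F_s(b)$ and $k\in N_b$. By ampleness there are a point $a$ of height $\geq s$ and a path from $a_s$ to $x$ in $X_s$. Its projection $\delta$ satisfies $[a_s]\delta=[x]$. The pair $([x],[x]k)$ is therefore the translate by $\delta$ of the pair $(v_a(1),v_a(\delta k\delta^{-1}))$, which belongs to (1). □

**4.5. Main Theorem.** Let $X$ be a tower of fibrations of arbitrary pointed spaces, with an ample system of base points.

(a) $C(X)$ is an exact couple in the pointed homological category **Nga**. All its morphisms are exact, except possibly the morphisms $v\colon D_{1,s-1}\to E_{0,s}$.

(b) For all $r\geq1$ and $n,s\geq0$, the pointed set $UE^r_{n,s}$ is the Bousfield–Kan term $E_r^{s,s+n}$. For $n\geq1$, the base action of $E^r_{n,s}$ is isomorphic to this group, and $Ud^r$ is the Bousfield–Kan differential.

(c) With the canonical system of base points, $C(X)$ and these identifications are natural for all maps of towers.

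(d) The base actions of the terms with $n\geq0$ form the quasi-exact couple of [G1], 6.2. If all $X_s$ are path connected and $P=\{*\}$, then $C(X)$ is isomorphic to the exact couple of [G1], 4.2.

**Proof.** (a) *Exactness of the morphisms.* The morphisms between terms with $n\geq1$ are exact by 3.4, and those between pointed sets by 3.3. This includes all the composites $u^r$.

Consider $\partial\colon E_{0,s}\to D_{0,s}$. By 4.1(c), the images of its components are precisely the non-empty fibres of $\pi_0f_s$. This proves 2.6(a), and also $\operatorname{Nim}\partial=\operatorname{Ker}u$. If $\partial_b$ and $\partial_{b'}$ have the same image, there is a path $\gamma\colon b\to b'$, and $\partial_{b'}\hat\gamma=\partial_b$. This proves 2.6(b).

Thus 1.3(b) holds, and so does 1.3(d), by 1.2.

*Exactness of the sequences.* To the left of $D_{1,s-1}$ this follows from 3.4.

At $D_{1,s-1}$, let $H_a$ be the image of $u_a$. If $a$ has height $\geq s$, then $v_a(g)=v_a(g')$ if and only if $gg'^{-1}\in H_a$, by 4.1(a). If $a$ has height $<s$, then $u_a$ is an identity and $v_a$ is constant. Hence $\operatorname{Ker}v=\operatorname{Nim}u$.

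At $E_{0,s}$, apply Lemma 4.4 with $r$ so large that $X_{s-1-r}$ is a point. The classes of $\operatorname{Nim}v$ are then the orbits of the groups $\pi_1(X_{s-1},b)$. By 4.1(b), these are the classes of $\operatorname{Ker}\partial$.

Exactness at $D_{0,s}$ was proved above. The last morphism $v\colon D_{0,s-1}\to E_{-1,s}$ is the cokernel of $u$, which gives exactness at the two remaining terms.

*Modularity.* Condition 1.3(c) only has to be checked for $v\colon D_{1,s-1}\to E_{0,s}$. Let $a$ have height $\geq s$, and put $N=N_{a_{s-1}}$. By Lemma 4.4 and 4.1(a), the subgroup determined at $a$ by $v^*v_*\operatorname{Ker}u^r$ is

$$\{g\mid[a_s]g\in[a_s]N\}=H_aN.$$

This is the subgroup determined by $\operatorname{Ker}v\vee\operatorname{Ker}u^r$. At points of height $<s$, both subobjects give the whole group.

(b) For $n\geq1$, the subobjects $Z^r_{n,s}$ and $B^r_{n,s}$ are computed separately at each $a\in P$, by 3.4. At $a=*$ they are the group $Z$ and the invariant subgroup $B$ whose quotient is 1.4.1. The base action of $E^r_{n,s}$ is the action of $Z$ on $Z/B$, which is isomorphic to the group $Z/B$.

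Let $n=0$, and let $L$ be the image of $\pi_0X_{s+r-1}$ in $\pi_0X_s$. By 3.3, the class of the base point for $Z^r_{0,s}$ is the preimage of $L$ in $\pi_0F_s$. By Lemma 4.4, the classes of $B^r_{0,s}$ in $\pi_0F_s$ are the orbits of $\operatorname{Ker}(\pi_1X_{s-1}\to\pi_1X_{s-r})$. By 3.1, $UE^r_{0,s}$ is the orbit set 1.4.1.

Since $U$ takes normal monos to injections and normal epis to surjections, it computes induced morphisms on representatives. Thus $Ud^r[x]=[vy]$, where $u^{r-1}y=\partial x$, as in 1.4.

(c) A map of towers induces a height-preserving map of the canonical systems. It commutes with transport and with all the formulas of 4.3.

(d) The base actions are the groups $\pi_nX_s$ and $\pi_nF_s$, the actions $(\pi_0F_s,\pi_1X_{s-1})$ and the pointed sets $\pi_0X_s$, with their usual maps. This is the couple of [G1], 6.2.

In the connected case, $D_{0,s}$ and $E_{-1,s}$ vanish. By 2.5, $E_{0,s}$ is isomorphic to its base action. The latter is the transitive action corresponding to the pair of groups $(\pi_1X_{s-1},\operatorname{Im}\pi_1f_s)$. For $P=\{*\}$ we obtain the couple of [G1], 4.2, up to indexing. □

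In particular, $E^{r+1}$ is the homology of $E^r$ *in every bidegree*. The differential leaving the fringe takes values in $E^r_{-1,s+r}$. It vanishes on $[x]\in UE^r_{0,s}$ precisely when the component $\partial x$ lifts to $X_{s+r}$.

**4.6. An example.** Let $X_0=S^1$, and let $X_1=S^1\sqcup\mathbb R$ be the sum of the identity and the universal covering, pointed in $S^1$. Continue with identities. Then

$$F_1=\{*\}\sqcup\mathbb Z,\tag{1}$$

and $\pi_1X_0$ fixes $*$ and translates $\mathbb Z$.

In the couple of [G1], 6.2, the morphism $\pi_1X_0\to(\pi_0F_1,\pi_1X_0)$ is null, and all components of $X_1$ lift. The infinite set (1) therefore survives on every page. On the other hand, for $r\geq2$, the set $UE^r_{0,1}=E_r^{1,1}$ has two elements, as does $\pi_0$ of the limit.

The example also explains the additional base points. Consider any natural exact couple such that $E_{0,1}=0$ whenever $f_1$ is an identity, and such that $D_{1,0}$ inverts the maps of towers which are the identity on $X_0$. The inclusion of the constant tower $S^1$ in $X$ then forces $v\colon D_{1,0}\to E_{0,1}$ to vanish for $X$. All the $B^r_{0,1}$ are zero, and no orbit is ever collapsed.

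## 5. Convergence, weak equivalences and exactness of all morphisms

This section uses the canonical system of base points.

**5.1. Theorem** (Convergence). Let $X_\infty=\lim X_s$ and $n,s\geq0$. Define $D_{n,\infty}$ as in 4.3, using $\lim_sX^a_s$ for $n\geq1$ and $\pi_0X_\infty$ for $n=0$. Let $q_s\colon D_{n,\infty}\to D_{n,s}$ be the projections, and filter $D_{n,\infty}$ by $\Phi_s=\operatorname{Ker}q_{s-1}$.

For $r>s$, the terms $E^r_{n,s}$ form a decreasing sequence of normal subobjects of $D_{n,s}$. Their meet $E^\infty_{n,s}$ contains $\Phi_s/\Phi_{s+1}$ as a normal subobject. If the tower $(\pi_nX_t)_t$ satisfies the Mittag-Leffler condition, then

$$\Phi_s/\Phi_{s+1}\cong E^\infty_{n,s}\quad\text{in }\mathbf{Nga}.\tag{1}$$

For an eventually constant tower, the filtration is finite and (1) holds for all $n\geq0$.

**Proof.** For $r>s$ we have $D_{n+1,s-r}=0$, whence $B^r_{n,s}=\operatorname{Nim}v=\operatorname{Ker}\partial$. The morphisms $\partial$ and $q_s$ are exact, and $\Phi_s=q_s^*\operatorname{Ker}u$. By 1.2.2,

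$$E^r_{n,s}\cong\operatorname{Ker}u\wedge\operatorname{Nim}u^{r-1},\qquad\Phi_s/\Phi_{s+1}\cong\operatorname{Ker}u\wedge\operatorname{Nim}q_s.$$

Clearly $\operatorname{Nim}q_s\leq\bigwedge_r\operatorname{Nim}u^r$. It remains to prove equality under the Mittag-Leffler condition.

The mapping $\pi_nX_\infty\to\lim_t\pi_nX_t$ is surjective ([BK], IX.3.1). By the Mittag-Leffler condition, the image of $\pi_nX_\infty$ in $\pi_nX_s$ is therefore the intersection of the images of the $\pi_nX_{s+r}$. For $n=0$ this suffices, by 3.3. For $n\geq1$ it gives equality at $a=*$. At every other $a\in P$ equality holds because $X^a$ is eventually constant. □

**5.2. Theorem** (Weak equivalences). For a map of towers $\varphi\colon X\to Y$ the following conditions are equivalent:

(i) every $\varphi_s$ is a weak homotopy equivalence;

(ii) $C(\varphi)$ is an isomorphism of exact couples;

(iii) $\varphi$ induces isomorphisms on all the terms $E_{n,s}$.

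**Proof.** We use a standard fact: if $\varphi_{s-1}$ is a weak equivalence, then $\varphi_s$ is one if and only if it is a weak equivalence on the fibre over every point of $X_{s-1}$, empty fibres included.

Under (i), $\varphi$ induces equivalences between the groupoids of 4.3 and bijections on all stalks. Thus (ii) follows from 2.5, and trivially implies (iii).

Assume (iii), and suppose inductively that $\varphi_{s-1}$ is a weak equivalence. We need the following consequence of 2.5(a), (c). Let $f$ be an isomorphism of **Nga**, and let $i$ be an object such that $fj$ is connected to $fi$ only when $j$ is connected to $i$. Then $f_i$ is bijective. Indeed, if the stalk at $fi$ is non-trivial, 2.5(c) forces the stalk at $i$ to be non-trivial.

The isomorphism on $E_{-1,s}$ shows that the fibre over $b$ is empty if and only if the fibre over $\varphi b$ is. The observation above, applied to $E_{0,s}$, shows that $\varphi$ is bijective on $\pi_0$ of all fibres. Hence $\pi_0\varphi_s$ is bijective, by 4.1(b), (c).

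We can now apply the observation to $E_{n,s}$, for $n\geq1$, at the points of $P_s=X_s$. It shows that $\varphi$ induces isomorphisms on the homotopy groups of all fibres, at all their points. Thus $\varphi_s$ is a weak equivalence. □

**5.3. Theorem** (Making all morphisms exact). Every tower has an exact couple $C'(X)$ in **Nga** which satisfies 4.5(b) and *all of whose morphisms are exact*. It is natural for the maps of towers $\varphi$ such that each $\pi_0\varphi_s$ sends only the base point to the base point.

**Proof.** Fix $s\geq0$. Call a point of $P$ *principal* if it is $*$, or if it lies in $P_s=X_s$ outside the base component. The path components of principal points correspond bijectively to those of $X_s$.

Enlarge $E_{0,s}$ by adding, as a disjoint summand, the restriction of the action $\operatorname{Cok}(u\colon D_{1,s}\to D_{1,s-1})$ to the non-principal points. Let $v'_a=v_a$ when $a$ is principal. Otherwise let $v'_a$ be the projection onto the new stalk at $a$. Extend $\partial$ by constant mappings on the new stalks; it remains exact, with the same normal image.

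We have $\operatorname{Ker}v'=\operatorname{Nim}u$. The proof of Lemma 4.4 only needs a base point over each component of $X_s$, so that its conclusion holds for $v'$ on the old stalks. On each new stalk, $\operatorname{Nim}v'$ and $\operatorname{Ker}\partial$ have a single class. Hence the sequences are still exact, and the proof of 4.5(b) is unchanged.

It remains to show that $v'$ is exact; this implies 1.3(c). The image of $v'_a$ is an orbit or a whole new stalk, which gives 2.6(a).

Condition 2.6(b) is clear for the new stalks. Let $a,a'$ be principal, and let $\delta$ carry the orbit of $[a_s]$ onto that of $[a'_s]$. Then $a_s$ and $a'_s$ lie in the same component of $X_s$, so that there is a path $\omega\colon a\to a'$ in $P$. By 4.3.4, $(\omega,\omega_{s-1}^{-1}\delta)$ is the required arrow.

The maps of towers in the statement preserve both principal and non-principal points, which gives naturality. □

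The restriction on maps cannot be removed by another construction in **Nga**.

**5.4. Theorem.** There is no functor which assigns to every tower an *exact* morphism $v\colon D\to E$ of **Nga** in such a way that:

(a) the base action of $D$ is naturally the group $\pi_1X_0$, the set $UE$ is naturally $\pi_0F_1$, and $Uv(g)=*g$;

(b) the classes of $\operatorname{Nim}v$ in $\pi_0F_1$ are the orbits of $\pi_1X_0$.

**Proof.** Let $X$ be the tower of 4.6. Let $Y_0$ be a wedge of three circles, with fundamental group $G$ free on $c,e,e'$. Let $Y_1$ be the connected covering with fibre $\{*\}\sqcup\mathbb Z$, where $c$ acts as in 4.6, and both $e$ and $e'$ act as the transposition of $*$ and $0$. Continue with identities.

Restriction to the circle $c$ gives an inclusion $\varphi\colon X\to Y$, which is the identity on the fibre. Exchanging the circles $e,e'$ gives an automorphism $\alpha$ of $Y$ with $\alpha\varphi=\varphi$.

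Suppose that the functor exists. By (b) and 2.6, $D(X)$ has a stalk $T$ on which $v$ is similar to a mapping $w\colon T\to\{*\}\sqcup\mathbb Z$ with image $\mathbb Z$. Let $\psi\colon T\to T'$ be the component of $D(\varphi)$. By naturality, $v\psi\approx w$ in $E(Y)$.

In particular $v$ is non-constant on $T'$, and an arrow carries the class $v(T')$ into the base stalk of $E(Y)$. That stalk is the single class $v(G)$, since $Y_1$ is connected. By 2.6(b), an arrow connects $T'$ to the base stalk $G$ of $D(Y)$. Replacing $\psi$ with a similar mapping, we may assume that $\psi\colon T\to G$. The mapping $v\psi$ is still non-constant.

Since $\alpha\varphi=\varphi$, we have $\alpha\psi\approx\psi$. By (a), there is $g\in G$ with $\alpha(\psi t)=(\psi t)g$ for all $t\in T$. Hence every element $(\psi t)(\psi t')^{-1}$ is fixed by $\alpha$.

A reduced word fixed by $\alpha$ is a power of $c$, and such a power fixes $*$. Therefore $v\psi(t)=*(\psi t)$ does not depend on $t$, a contradiction. □

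## 6. Puppe-exact categories do not suffice

Abelian groups form a Puppe-exact category. We prove that the exact sequences of all groups have no non-zero image in such a category, and draw the consequence for towers.

**6.1. Exact systems of lattices.** Consider a functor $L$ which assigns to each group a modular lattice with $0$ and $1$, and to each homomorphism an adjunction $f_*\dashv f^*$ satisfying 1.2.1 for all $x,y$. Call $L$ *exact* if $f_*1=g^*0$ whenever $\operatorname{Im}f=\operatorname{Ker}g$.

Let $L$ be exact. Its value on the trivial group has one element. It follows that $f_*1=1$ for $f$ surjective, and $f^*0=0$ for $f$ injective. In the latter case $f_*$ is injective, by 1.2.1.

For a subgroup $i\colon H\to G$, put $[H]=i_*1\in L(G)$. Then:

(a) $f_*[H]=[f(H)]$ and $f^*0=[\operatorname{Ker}f]$; moreover $[H]=0$ if and only if $L(H)$ has one element;

(b) if $H$ normalises $N$, then $[HN]=[H]\vee[N]$;

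(c) if $N$ is invariant in $G$ and $H\cap N=1$, then $[H]\wedge[N]=0$.

Point (a) is immediate. For (b) we may assume $G=HN$, since direct images preserve joins. For $p\colon G\to G/N$ we then have $p_*[H]=1$, whence $1=p^*p_*[H]=[H]\vee[N]$. For (c), $pi$ is injective, so that $[H]\wedge[N]=i_*i^*p^*0=0$.

**6.2. Theorem.** If $L$ is exact, then $L(G)$ has one element for every group $G$.

**Proof.** (a) *Elementary abelian 2-groups.* The computation is modelled on the arithmetic of von Neumann frames in modular lattices.

Let $V$ be a direct sum of copies of $\mathbb Z/2$. Let $G$ be the restricted direct product of as many copies of the dihedral group of order $8$. The two Klein subgroups of the dihedral group give invariant elementary abelian subgroups $A,B$ with $G=AB$. Its cyclic subgroup of order $4$ gives an abelian subgroup $C$, whose squares form a central subgroup $Z\cong V$.

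For $H\subset G$, consider the following subgroups of $G^3$, where $h$ runs through $H$:

$$H_1=\{(h,1,1)\},\quad H_{12}=\{(h,h,1)\},\quad H_{13}=\{(h,1,h)\},\quad H_{23}=\{(1,h,h)\}.$$

Put $\sigma=[G_{12}]\vee[G_{23}]$. For $H=A$ or $B$, the group $H^3$ is abelian and $H_{13}\subset H_{12}H_{23}$. Thus $[H_{13}]\leq\sigma$ by 6.1(b), and

$$[G_{13}]=[A_{13}]\vee[B_{13}]\leq\sigma.$$

In the abelian group $C^3$ we have $(c^2,1,1)=(c,c,1)(c,1,c)(1,c,c)^{-1}$. Hence

$$[Z_1]\leq[C_{12}]\vee[C_{13}]\vee[C_{23}]\leq\sigma.$$

The invariant subgroup $K=G\times G\times1$ contains $Z_1$ and $G_{12}$, and meets $G_{23}$ trivially. By the modular law and 6.1(c),

$$[Z_1]\leq[K]\wedge\sigma=[G_{12}]\vee([K]\wedge[G_{23}])=[G_{12}].$$

But $Z_1$ is central and meets $G_{12}$ trivially. Therefore $[Z_1]=0$, and $L(V)$ has one element.

(b) *An embedding.* Let $Q$ be any group. Let $N=(Q\times Q)\rtimes\langle\tau\rangle$, where the involution $\tau$ exchanges the factors. The group $Q$ acts on $N$ by conjugation with $Q\times1$. We embed $N$, equivariantly, in a group $M$ with an action of $Q$, so that $\tau$ is a product of elements of $Q$-stable elementary abelian 2-subgroups of $M$.

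Let $V,V'$ be the elementary abelian 2-groups with bases $(e_q)$ and $(e'_q)$, indexed by $Q$ and permuted by right translation. Let $W=V*V'$ and $w_q=e_qe'_q$.

The $w_q$ freely generate a free subgroup of $W$. Indeed, when a reduced word in them is expanded, adjacent letters from the same factor occur only as $e_qe_{q'}$ or $e'_qe'_{q'}$ with $q\neq q'$. These products are non-trivial, and no letter occurs in two of them. Thus a non-empty reduced word has a non-trivial normal form in $W$.

Consequently the elements $(\tau^q,w_q)$ freely generate a free subgroup of $N\times W$. Take a second copy $\overline W$ of $W$. Let $M$ be the free product of $N\times W$ and $\overline W$, amalgamated along

$$(\tau^q,w_q)=\overline w_q\qquad(q\in Q).$$

Both factors embed in $M$ ([LS], IV.2). The identification is equivariant, so that $Q$ acts on $M$. Finally $\tau=\overline w_1w_1^{-1}$ is a product of four elements of the required kind.

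(c) *Conclusion.* The group $H=M\rtimes Q$ acts on $L(H)$ through its inner automorphisms. Let $x$ belong to a $Q$-stable elementary abelian 2-subgroup $V$ of $M$. Then $[V]=0$ by part (a), and $VQ^x=VQ$. By 6.1(b),

$$[Q^x]=[VQ^x]=[VQ]=[Q].$$

The stabiliser of $[Q]$ is a subgroup of $H$. By part (b), it contains $\tau$.

Thus $[Q^\tau]=[Q]$ in $L(H)$. The same equality holds in $L(N\rtimes Q)$, since direct images along inclusions are injective.

Now apply the homomorphism $N\rtimes Q\to N$ which is the identity on $N$ and sends $q$ to $(q,1)$. We get $[1\times Q]=[Q\times1]$ in $L(N)$, hence in $L(Q\times Q)$. The meet of these two elements is $0$, by 6.1(c). So $[Q\times1]=0$, and $L(Q)$ has one element. □

**6.3. Corollary.** Let **A** be a Puppe-exact category, for instance an abelian one.

(a) Every functor $F\colon\mathbf{Gp}\to\mathbf A$ which takes exact sequences of groups, in the usual sense, to exact sequences is zero.

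(b) Let $U\colon\mathbf A\to\mathbf{Set}_\bullet$ preserve kernels and take normal epis to surjections. Then there is no functor $D$ from towers to **A** with a natural isomorphism $UD(X)\cong\pi_1X_0$.

In particular, the pair $(\mathbf{Nga},U)$ of Theorem 4.5 cannot be replaced with such a pair $(\mathbf A,U)$, even for towers of path-connected spaces.

**Proof.** For (a), apply 6.2 to $L(G)=\operatorname{Nsb}(FG)$.

For (b), regard $Ux$ as a subset of $UA$, for $x\in\operatorname{Nsb}A$. Since every morphism $f$ of **A** is exact, the hypotheses on $U$ give

$$U(f_*x)=(Uf)(Ux),\qquad U(f^*y)=(Uf)^{-1}(Uy).\tag{1}$$

The relation $Ux=Ux'$ is thus preserved by direct and inverse images. It is a lattice congruence, because $x\wedge y=m_*m^*x$ and $x\vee y=p^*p_*x$, where $m$ represents $y$ and $p=\operatorname{cok}m$. The quotient lattices $\overline{\operatorname{Nsb}}A$ are modular, and inherit adjunctions satisfying 1.2.1.

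Suppose that $D$ exists. Let $FG$ be its value on the constant tower of a functorial classifying space $BG$, so that $UFG\cong G$ naturally. By (1), the functor $L(G)=\overline{\operatorname{Nsb}}(FG)$ is exact. Its elements $0$ and $1$ correspond to the subsets $\{1\}$ and $G$, and are distinct when $G$ is non-trivial. This contradicts 6.2. □
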